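\documentclass[notitlepage,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\epsb}{{\overline\epsilon}}

\begin{document}

\title{Cosmic-Ray Survival and the Charge Asymmetry of Antimatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a limit on the electric charge of antihydrogen from existing cosmic-ray data, without assuming charge conservation or CPT invariance. If the charges of a particle and its antiparticle do not add up to zero, then the creation of a pair changes the total kinetic four-momentum by an amount proportional to the ambient four-potential. In the vector potential of the Galaxy, fast nuclei moving in certain directions would emit pairs spontaneously, and a large part of the sky would be devoid of ultra-high-energy cosmic rays. We calculate the threshold and the rate of this process and evaluate the potential at the Sun from published models of the Galactic field. The observed sky implies $|\epsb_q|\le 1\times10^{-17}$ for the charge-asymmetry parameter of antimatter, at the 95\% confidence level. This is almost eight orders of magnitude below the ALPHA limit, and three orders below the projected reach of a free-fall experiment in a strong electric field. The same limit holds for the antineutron charge, and the sum of the electron and positron charges is bounded by $3\times10^{-21}|e|$. The limits are indirect. They require that no unseen field takes up the missing charge, and that the ambient potential is of magnetic type and is not tuned to vanish at the Sun.
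\end{abstract}

\maketitle

\section{Introduction}

The CPT theorem implies that a particle and its antiparticle have exactly opposite charges. So does charge conservation, since the two can annihilate into neutral particles~\cite{FeGo1959}, and charge conservation in turn follows from Lorentz invariance if the photon is massless~\cite{We1964}. Tests of the neutrality of antimatter probe these principles, and therefore cannot take them for granted. Such tests are much less precise than those for matter. Ordinary atoms are neutral at the level of $10^{-21}|e|$~\cite{BrEtAl2011}, whereas the best limit for antihydrogen is $7.1\times10^{-10}|e|$~\cite{AhEtAl2016}.

Jentschura~\cite{Je2021} has proposed to narrow this gap by letting antihydrogen fall in a strong vertical electric field. Assuming that antimatter gravitates normally, he estimated a sensitivity of $10^{-14}|e|$. He also described the asymmetry by a Lagrangian in which the particle and antiparticle parts of the nucleon field couple to the photon with different charges. M\"uller and Thoma~\cite{MuTh1992} had used a Lagrangian of the same type for the electron.

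Here, we show that this kind of asymmetry is already constrained far below $10^{-14}$ by observation. When pair creation changes the total charge, the electromagnetic potential itself enters the kinematics of the reaction. The vector potential of the Galaxy corresponds to about $10^{18}\,$V, and the Lorentz factor of a cosmic ray multiplies it by almost $10^9$. A charge imbalance of $10^{-17}|e|$ then supplies several GeV in the rest frame of the cosmic ray, which is enough to create a nucleon--antinucleon pair.

Several ingredients of this argument have a history. Wigner~\cite{Wi1949} observed that a violation of charge conservation makes the absolute potential observable, and Good~\cite{Go1961} exploited an absolute gravitational potential to test antimatter with neutral kaons. Cosmic vector potentials have been used to bound the mass~\cite{Ch1976,La1998} and the charge~\cite{Al2007} of the photon. Coleman and Glashow~\cite{CoGl1999} constrained Lorentz violation through the absence of normally forbidden decays of cosmic rays. To our knowledge, the decay considered here and the resulting limits on antiparticle charges are new.

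We use SI units for the potentials, with $A^\mu=(\phi,c\vec A)$ measured in volts. Masses and momenta are given in energy units.

\section{Charge Symmetry and Present Limits}

Following Ref.~\cite{Je2021}, we write the charges of hydrogen and antihydrogen as
\begin{equation}
q_e+q_p=\epsilon_q\,|e|\,,\qquad
q_{\overline e}+q_{\overline p}=-\epsb_q\,|e|\,.
\end{equation}
For each species $f=e,p,n$, we define the pair imbalance
\begin{equation}
\delta_f=\frac{q_f+q_{\overline f}}{|e|}\,.
\end{equation}
Then, identically,
\begin{equation}
\label{identity}
\epsb_q=\epsilon_q-\delta_p-\delta_e\,,\qquad
q_{\overline n}=\delta_n|e|-q_n\,.
\end{equation}
Reference~\cite{Je2021} sets $\delta_e=0$ and ties the antineutron charge to $\epsb_q$ through $\beta$ decay. We leave all three $\delta_f$ free.

Both $|\epsilon_q|$ and $|q_n/e|$ are below $10^{-20}$~\cite{BrEtAl2011,Ka2024}, which is negligible for our purposes. For antihydrogen, the ALPHA Collaboration has obtained~\cite{AhEtAl2016}
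\begin{equation}
\label{alpha}
|\epsb_q|\le 7.1\times10^{-10}\qquad(1\sigma)
\end{equation}
by stochastic acceleration, a method with a projected reach of about $3\times10^{-11}$~\cite{BaEtAl2014}. Antiprotonic helium spectroscopy, combined with cyclotron frequencies as suggested in Ref.~\cite{HuDe1992}, bounds $|\delta_p|$ at the same level as Eq.~\eqref{alpha}~\cite{HoEtAl2011}.

For the positron, there is a much stronger indirect limit. Virtual pairs would give heavy atoms a net charge, and M\"uller and Thoma~\cite{MuTh1992} concluded that
\begin{equation}
\label{MT}
|\delta_e|<10^{-18}\,.
\end{equation}
Their calculation does not address the antiproton. The weak point in Eq.~\eqref{identity} is thus $\delta_p$.

A nonconserved current also tends to generate a photon mass and to radiate longitudinal photons~\cite{OkZe1978,DoNo2014}. Arguments of this kind can be very restrictive, but they depend on how the quantum theory of the photon is completed. We shall need only a classical background potential and a tree-level amplitude.

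\section{Charge Asymmetry and Momentum Balance}
\label{sec3}

We make two assumptions about the dynamics.
\begin{enumerate}
\item[(i)] Every particle has a fixed mass and charge and obeys the Lorentz force law. The charges of ordinary nuclei are additive.
\item[(ii)] Pairs are created by the usual electromagnetic vertex, which is translationally invariant and local on macroscopic scales. No additional particle or condensate takes up the charge $\delta_f|e|$.
\end{enumerate}
This is the physics described by the Lagrangians of Refs.~\cite{MuTh1992,Je2021}. Their splitting of the field into particle and antiparticle parts must be understood to refer to the kinetic momentum, if the $q_f$ are to be the charges measured in an ambient potential. We shall not need the detailed form of these Lagrangians.

Consider a reaction in which several world lines meet at a point $x$. By (i), the action is
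\begin{equation}
S=-\frac1c\sum_j\int\left(m_j\,\dd s_j+q_j\,A_\mu\,\dd x_j^\mu\right).
\end{equation}
Variation of the interior of each line gives the Lorentz force. Variation of the common point $x$ gives conservation of the canonical momentum,
\begin{equation}
\sum_{\rm in}\left[p_j^\mu+q_jA^\mu(x)\right]
=\sum_{\rm out}\left[p_j^\mu+q_jA^\mu(x)\right],
\end{equation}
where the kinetic momenta satisfy $p_j^2=m_j^2$. In the quantum theory, the same condition arises when the product of the wave functions is integrated over $x$. If the reaction creates one pair $f\overline f$, it follows that
\begin{equation}
\label{balance}
\sum_{\rm out}p_j^\mu=\sum_{\rm in}p_j^\mu+b^\mu\,,\qquad
b^\mu=-\delta_f\,|e|\,A^\mu(x)\,.
\end{equation}

For $\delta_f\neq0$, gauge invariance is lost and $A^\mu$ is observable. The mismatch $b^\mu$ cannot be removed by attaching a smooth, position-dependent phase to the vertex. Such a phase would add a gradient to $b_\mu$ and leave unchanged the relation
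\begin{equation}
\label{curl}
\partial_\mu b_\nu-\partial_\nu b_\mu=-\delta_f\,|e|\,F_{\mu\nu}\,.
\end{equation}
The observed energy and momentum balance in laboratory pair production and annihilation shows that the components of $b^\mu$ are small compared with $m_f$. We may therefore neglect $b^2$.

Let us apply Eq.~\eqref{balance} to the process
\begin{equation}
\label{process}
X\to X+f+\overline f\,,
\end{equation}
where $X$ has mass $M$, four-momentum $P$, velocity $\vec v$, and Lorentz factor $\gamma$. The energy supplied in the rest frame of $X$ is
\begin{equation}
\label{omega}
\omega=\frac{b\cdot P}{M}=\delta_f\,|e|\,\gamma\,(\vec v\cdot\vec A-\phi)\,.
\end{equation}
The process is allowed if $(P+b)^2\ge(M+2m_f)^2$, that is, if
\begin{equation}
\omega\ge 2m_f\left(1+\frac{m_f}{M}\right).
\end{equation}
The threshold is $2m_e$, to good accuracy, for an electron--positron pair, and $4m_p$ for a nucleon pair emitted by a proton. Either sign of $\delta_f$ leads to emission, because the sign only selects whether $\vec v$ has to be parallel or antiparallel to $\vec A$.

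Above threshold, the emission is very fast. To stay clear of the threshold itself, we define
\begin{equation}
\label{omegaf}
\omega_e=2.5\,m_e\,,\qquad \omega_p=\omega_n=4.5\,m_p\,.
\end{equation}
In Appendix~\ref{appa}, we find that for all $\omega\ge\omega_f$ the energy loss per unit length satisfies
\begin{equation}
\label{loss}
-\frac{\dd E}{\dd x}\gtrsim
\begin{cases}
4\times10^{10}\ {\rm eV/m} & (f=e,\ \mbox{any nucleus}),\\
8\times10^{13}\ {\rm eV/m} & (f=p,n,\ \mbox{per proton}).
\end{cases}
\end{equation}
Even a particle of $10^{21}\,$eV is slowed down or broken up within $3\times10^{10}\,$m. This is $10^{-5}$ of the distance $\ell=0.1\,$pc.

Over the last distance $\ell$ before the Earth, on the other hand, an interstellar field of $5\,\mu$G bends the cosmic rays considered below by less than $10^{-3}\,$rad. It changes $\vec A$ by only about $5\times10^{-4}\,\mu$G\,kpc. Thus, {\em no nucleus can reach the Earth with $\omega\ge\omega_f$}, where $\omega$ is evaluated with its arrival direction and with the potential at the Sun. This conclusion does not depend on the sources of the cosmic rays or on their earlier propagation.

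\section{Implications for the Charge Asymmetry of Antimatter}

The Pierre Auger and Telescope Array Collaborations have mapped the full sky with about $1000$ events above $40\,$EeV on the Auger energy scale~\cite{BiEtAl2019}. The distribution is compatible with isotropy. With the published flux and exposures, a cone of half-angle $\theta_0=45^\circ$ should contain about $150$ events on average, and about $30$ or more even in the less exposed northern sky. No such cone is empty.

The bulk of these particles are nuclei no heavier than iron~\cite{Auger2025}, so that $M\le52.1\,$GeV. Lowering the energy by its systematic uncertainty of $14\%$~\cite{BiEtAl2019}, we obtain
\begin{equation}
\gamma\ge\gamma_0=6.5\times10^8\,.
\end{equation}
For velocities within the angle $\theta_0$ of ${\rm sgn}(\delta_f)\vec A$, Eq.~\eqref{omega} gives $\omega\ge|\delta_f|\,|e|\,\gamma\,V$, where
\begin{equation}
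V=c|\vec A|\cos\theta_0-|\phi|\,.
\end{equation}
This cone would be empty if $|\delta_f|\,|e|\,\gamma_0V\ge\omega_f$. Hence,
\begin{equation}
\label{master}
|\delta_{p}|\,V\le 6.5\ {\rm V}\,,\qquad
|\delta_{n}|\,V\le 6.5\ {\rm V}\,,\qquad
|\delta_e|\,V\le 2.0\times10^{-3}\ {\rm V}\,.
\end{equation}
These inequalities hold whatever the potential may be. It remains to bound $V$ from below.

As in the limits on the photon mass~\cite{La1998}, we take the Galactic potential to be the one generated by the Galactic currents, with $\vec\nabla\cdot\vec A=0$. We write $\vec A=\vec A_G+\vec A_X$, where
\begin{equation}
\label{AG}
\vec A_G(\vec x)=\frac1{4\pi}\int\dd^3x'\,
\frac{\vec B(\vec x')\times(\vec x-\vec x')}{|\vec x-\vec x'|^3}
\end{equation}
belongs to the coherent field of the Galaxy. The remainder $\vec A_X$ comprises turbulent and extragalactic contributions and any constant background. Our last assumption is the following.
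\begin{enumerate}
\item[(iii)] The magnitude of $\vec A_X$ is arbitrary, but its direction is random with respect to the Galaxy. The potential is of magnetic type: $|\phi|\le\beta c\,(|\vec A_G|+|\vec A_X|)$, with $\beta=0.01$.
\end{enumerate}
The second condition is natural in a conducting plasma. There, $\vec E\simeq-\vec u\times\vec B$, and the flow velocities are $u\sim10^{-3}c$, so that $\phi$ is of order $10^{-3}c|\vec A|$.

The models of Refs.~\cite{JaFa2012,UnFa2024} divide the coherent field into a spiral disk field, a toroidal halo field, and a poloidal halo field. Only the last of these contributes to the azimuthal component of $\vec A_G$ in the Galactic plane, where the Sun lies. Indeed, the disk field is parallel to the plane and even in $z'$. At $z=0$, the in-plane components of the integrand in Eq.~\eqref{AG} are then odd in $z'$ and integrate to zero, regardless of spiral arms and reversals. The toroidal field is axisymmetric and gives only radial and vertical components. For the axisymmetric poloidal field, Stokes' theorem gives
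\begin{equation}
\label{stokes}
|\vec A_G|\ge|A_{G,\varphi}|=\frac{|\Phi|}{2\pi R_\odot}
=\frac1{R_\odot}\left|\int_0^{R_\odot}B_z(r)\,r\,\dd r\right|,
\end{equation}
where $\Phi$ is the gauge-invariant flux through the solar circle.

In the fit of Jansson and Farrar~\cite{JaFa2012}, the poloidal field in the plane has the strength $B_X\,{\rm e}^{-r/r_X}$ for $r>1\,$kpc and vanishes further in. Its elevation angle is at least $49^\circ$. With $B_X=4.6\,\mu$G, $r_X=2.9\,$kpc, and $R_\odot=8.5\,$kpc, one has
\begin{equation}
|A_{G,\varphi}|\ge\frac{B_X\,r_X^2\,\sin49^\circ}{R_\odot}
\Big[(1+y)\,{\rm e}^{-y}\Big]^{y=0.345}_{y=2.93}
=2.55\ \mu{\rm G\,kpc}\,.
\end{equation}
Two more recent fits give larger values. The base model of Ref.~\cite{UnFa2024} has about $1\,\mu$G out to $7\,$kpc, and Ref.~\cite{KoSeTi2025} finds about $2\,\mu$G out to $6\,$kpc. These correspond to about $3$ and $4\,\mu$G\,kpc, respectively. We discard the radial and vertical components, which can only increase $|\vec A_G|$, and adopt
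\begin{equation}
\label{AGvalue}
|\vec A_G|\ge2.5\ \mu{\rm G\,kpc}\,,\qquad c|\vec A_G|\ge2.31\times10^{18}\ {\rm V}\,.
\end{equation}

An accidental cancellation by $\vec A_X$ can be quantified. Let $\chi$ be the angle between $\vec A_X$ and $-\vec A_G$. For any magnitude of $\vec A_X$, one has $|\vec A|\ge|\vec A_G|\sin\chi$ if $\chi<90^\circ$, and $|\vec A|\ge|\vec A_G|$ otherwise. Therefore, for $0<\kappa<1$,
\begin{equation}
{\rm Prob}\left(|\vec A|<\kappa\,|\vec A_G|\right)
\le\frac{1-\sqrt{1-\kappa^2}}{2}\,.
\end{equation}
The right-hand side equals $0.05$ for $\kappa=\sqrt{0.19}=0.436$. Furthermore, $|\vec A_X|\le|\vec A|+|\vec A_G|$, so that (iii) implies $|\phi|\le\beta c\,(2|\vec A_G|+|\vec A|)$. With a probability of at least $95\%$, we thus have
\begin{equation}
\label{Vbound}
V\ge\left[(\cos\theta_0-\beta)\,\kappa-2\beta\right]c|\vec A_G|
\ge0.283\,c|\vec A_G|\ge6.5\times10^{17}\ {\rm V}\,.
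\end{equation}

Equations~\eqref{master} and~\eqref{Vbound} yield the simultaneous limits
\begin{equation}
\label{deltas}
|\delta_p|\le1\times10^{-17}\,,\qquad
|\delta_n|\le1\times10^{-17}\,,\qquad
|\delta_e|\le3\times10^{-21}\,.
\end{equation}
The last of these improves Eq.~\eqref{MT} by a factor of about $300$. With Eq.~\eqref{identity}, we arrive at our main result,
\begin{equation}
\label{main}
\boxed{\;|\epsb_q|\le1\times10^{-17}\,,\qquad
|q_{\overline n}|\le1\times10^{-17}\,|e|\qquad(95\%\ {\rm C.L.})\;}
\end{equation}

The confidence level refers to the unknown direction of $\vec A_X$. It does not include the uncertainty of the Galactic field models, whose effect is simply that the limits scale as $1/|\vec A_G|$. The older and lower estimate of $2\times10^9\,$T\,m for the Galactic potential~\cite{La1998} would give $4\times10^{-17}$. The limits also scale with the assumed nuclear mass, so that any composition lighter than iron strengthens them.

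Two of the inputs can be given up, one at a time, and the resulting limits still improve on Eq.~\eqref{alpha} by more than two orders of magnitude.

First, one can dispense with cosmic rays. The LHC stores protons with $\gamma=7.2\times10^3$ for many hours. At the latitude of Geneva, any fixed celestial direction comes within $47^\circ$ of the plane of the ring once a day. According to Eq.~\eqref{loss}, the beam would be lost at once if $\omega$ reached $\omega_p$ anywhere in the ring. Equation~\eqref{Vbound} with $\theta_0=47^\circ$ gives $V\ge6.3\times10^{17}\,$V, and hence $|\delta_p|\le1\times10^{-12}$.

Second, one can drop the condition on $\phi$. The absence of an empty cone then implies
\begin{equation}
|\delta_p|\,|e|\,c|\vec A|\cos\theta_0\le 6.5\ {\rm eV}+|b^0|\,.
\end{equation}
By Eq.~\eqref{balance}, $b^0$ shifts the threshold of $e^+e^-\to p\overline p$. (The corresponding shift from the $e^+e^-$ pair is negligible, given the position of the $511\,$keV annihilation line.) The sharp rise of this cross section is observed within $2\,$MeV of $2m_p$~\cite{CMD2019}. With $|\vec A|\ge\kappa|\vec A_G|$, one finds $|\delta_p|\le3\times10^{-12}$.

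\section{Conclusions}

If particle and antiparticle charges failed to cancel, pair creation would draw energy and momentum from the ambient potential, and the Galaxy would be opaque to the most energetic cosmic rays in a broad range of directions. From the absence of this effect, we obtained $|\epsb_q|\le1\times10^{-17}$. This lies a factor of $7\times10^7$ below the direct limit~\eqref{alpha} and a factor of $10^3$ below the sensitivity projected in Ref.~\cite{Je2021}. It requires no new experiment and no assumption about the gravitational interaction of antimatter. We also bounded the antineutron charge and improved the limit on the positron charge.

The result is conditional on assumptions (i)--(iii) and on the Galactic field models. It does not cover a theory in which an unseen particle carries away the missing charge, or in which the vortices of a charged condensate screen the potential~\cite{AdDvGr2007}. Nor does it cover a potential adjusted to vanish at the present position of the Sun, although Eq.~\eqref{curl} prevents it from vanishing along the entire solar circle. Direct experiments, such as the one proposed in Ref.~\cite{Je2021}, remain the way to test these possibilities.

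\appendix

\section{Rate of Spontaneous Pair Emission}
\label{appa}

In this appendix, $\hbar=c=\epsilon_0=1$. In the process~\eqref{process}, the particle $X$ recoils from $P$ to $P'$ and emits a virtual photon with momentum $q=P-P'$, where $q^2=-Q^2$. The photon creates a pair with total kinetic momentum $k=q+b$ and squared mass $s=k^2$. The current of $X$ is conserved, so the gauge-dependent part of the photon propagator drops out. The rate in the rest frame of $X$ is
\begin{equation}
\Gamma=\frac1{2M}\int\frac{\dd^3P'}{(2\pi)^3\,2E'}\,
\frac{4\pi\alpha}{Q^4}\,H^{\mu\nu}W_{\mu\nu}\,.
\end{equation}
The pair current, squared and integrated over the two-body phase space, gives
\begin{equation}
W_{\mu\nu}=\frac{2\alpha}{3}\,R(s)\,(k_\mu k_\nu-s\,g_{\mu\nu})\,,
\end{equation}
where $R$ is the cross section for $e^+e^-\to\gamma^*\to f\overline f$ in units of $4\pi\alpha^2/(3s)$. For a proton, with $L=P+P'$, the spin-averaged tensor is
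\begin{equation}
H^{\mu\nu}=G^2L^\mu L^\nu+G_M^2\,Q^2\sum_{i=1,2}e_i^\mu e_i^\nu\,,\qquad
G^2=\frac{G_E^2}{1+Q^2/(4M^2)}\,.
\end{equation}
Here, $G_E$ and $G_M$ are the Sachs form factors, and the $e_i$ are spacelike unit vectors orthogonal to $q$, to $L$, and to each other. The magnetic term contributes a sum of squares, and we drop it. For a nucleus at $Q\sim1\,$MeV, the first term applies with $G=Z$.

From $L\cdot q=0$ and $q\cdot b=(s+Q^2)/2$, one obtains
\begin{equation}
D\equiv(L\cdot k)^2-sL^2
=\left(2M\omega-\frac{s+Q^2}{2}\right)^2-s\,(4M^2+Q^2)\,.
\end{equation}
In the rest frame, $b=\omega(1,\hat z)$ and $E'=M+Q^2/(2M)$. If $\vartheta$ is the angle between $\vec P'$ and $\hat z$, then
\begin{equation}
\label{sQ}
s=-Q^2+2\omega\left(|\vec P'|\cos\vartheta-\frac{Q^2}{2M}\right),\qquad
|\vec P'|=Q\sqrt{1+\frac{Q^2}{4M^2}}\,.
\end{equation}
Consequently, $\dd^3P'/(2E')=\pi\,\dd Q^2\,\dd s/(4M\omega)$, and
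\begin{equation}
\frac{\dd^2\Gamma}{\dd Q^2\,\dd s}\ge
\frac{\alpha^2}{24\pi M^2\omega}\,\frac{R\,G^2D}{Q^4}\,,
\end{equation}
for $s$ between the pair threshold and the value $s_{\max}$ given by Eq.~\eqref{sQ} at $\vartheta=0$.

Let $t$ be the four-velocity of the laboratory. In the rest frame of $X$, the difference $b-(\omega/\gamma)\,t$ is purely spatial, and its length is at most the laboratory value of $|\vec b|$, which is small compared with $m_f$. The laboratory energy lost in one emission is therefore
\begin{equation}
q\cdot t\simeq\frac{\gamma}{\omega}\,q\cdot b=\frac{\gamma\,(s+Q^2)}{2\omega}\,.
\end{equation}
The laboratory rate is $\Gamma/\gamma$. Restricting the integration to any allowed rectangle $\mathcal R$ in the $(Q^2,s)$ plane, we find
\begin{equation}
\label{dEdx}
-\frac{\dd E}{\dd x}\ge\frac{\alpha^2}{48\pi M^2\omega^2}
\int_{\mathcal R}\dd Q^2\,\dd s\;\frac{(s+Q^2)\,R\,G^2D}{Q^4}\,.
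\end{equation}
Both $s_{\max}$ and $D/\omega^2$ increase with $\omega$ in the allowed region. It is thus sufficient to evaluate Eq.~\eqref{dEdx} at $\omega=\omega_f$.

For electron--positron pairs, we set $m_e=1$ and $\omega=2.5$, with $M\ge1836$. We choose $2.25\le Q^2\le4$ and $4.5\le s\le5$, which is allowed because $s_{\max}>5.2$ throughout. On this rectangle, $D\ge4.9\,M^2$, $G^2\simeq Z^2\ge1$, and $R\ge\sqrt{1-4/s}\ge1/3$. Hence,
\begin{equation}
-\frac{\dd E}{\dd x}\ge\frac{\alpha^2}{48\pi\times6.25}\times
\frac{0.875\times6.75\times4.9}{3\times16}\;m_e^2
=3.4\times10^{-8}\,m_e^2=4.5\times10^{10}\ {\rm eV/m}\,.
\end{equation}

For nucleon pairs emitted by a proton, we set $M=m_p=1$ and $\omega=4.5$. We choose $0.8\le Q^2\le1.2$ and $4.1\le s\le4.4$. The function $s_{\max}(Q^2)$ is concave and takes the values $4.42$ and $4.64$ at the end points, so the rectangle is allowed. On it, $D\ge15.5$. The measured form factor satisfies $G_E\ge0.15$~\cite{PePuVa2007}, whence $G^2\ge0.017$. For $\sqrt s$ between $1.90$ and $1.97\,$GeV, the $p\overline p$ and $n\overline n$ cross sections both exceed $0.3\,$nb~\cite{CMD2016,SND2022}, whence $R\ge0.01$. It follows that
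\begin{equation}
-\frac{\dd E}{\dd x}\ge\frac{\alpha^2}{48\pi\times20.25}\times
\frac{0.12\times4.9\times0.01\times0.017\times15.5}{1.44}\;m_p^2
>1.8\times10^{-11}\,m_p^2=8\times10^{13}\ {\rm eV/m}\,.
\end{equation}
These are the two values in Eq.~\eqref{loss}.

In a nucleus, the protons emit nucleon pairs quasi-freely~\cite{BeDaSi2008}. The momentum transfer, $Q>830\,$MeV, exceeds twice the Fermi momentum, so there is no Pauli blocking. Fermi motion increases $\omega$ for at least half of the protons. At $\omega=\omega_p$, the available energy lies $150\,$MeV above threshold, well in excess of the separation energy. The nucleus is therefore broken up, and its fragments keep radiating as long as they remain above threshold (neutrons do so through the magnetic term).

For nucleon pairs, Eq.~\eqref{loss} is an estimate rather than a strict bound. We have omitted strong-interaction amplitudes, the exchange of identical nucleons, and binding corrections, and we have evaluated the form factors of the pair at $s$ although the photon is spacelike. The limits are insensitive to all of this. The stopping distance of a $10^{21}\,$eV proton is about $10^7\,$m, while $\ell=3\times10^{15}\,$m. Equation~\eqref{master} would remain valid even if the true rate were smaller by a factor of $10^7$.

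\begin{thebibliography}{99}
\bibitem{FeGo1959} G. Feinberg and M. Goldhaber, Proc. Natl. Acad. Sci. USA {\bf 45}, 1301 (1959).
\bibitem{We1964} S. Weinberg, Phys. Rev. {\bf 135}, B1049 (1964).
\bibitem{BrEtAl2011} G. Bressi {\em et al.}, Phys. Rev. A {\bf 83}, 052101 (2011).
\bibitem{AhEtAl2016} M. Ahmadi {\em et al.} (ALPHA), Nature {\bf 529}, 373 (2016).
\bibitem{Je2021} U. D. Jentschura, {\em Antimatter Free-Fall Experiments and Charge Asymmetry}, arXiv:2211.06381.
\bibitem{MuTh1992} B. M\"uller and M. H. Thoma, Phys. Rev. Lett. {\bf 69}, 3432 (1992), arXiv:hep-ph/9209217.
\bibitem{Wi1949} E. P. Wigner, Proc. Am. Philos. Soc. {\bf 93}, 521 (1949).
\bibitem{Go1961} M. L. Good, Phys. Rev. {\bf 121}, 311 (1961).
\bibitem{Ch1976} G. V. Chibisov, Sov. Phys. Usp. {\bf 19}, 624 (1976).
\bibitem{La1998} R. Lakes, Phys. Rev. Lett. {\bf 80}, 1826 (1998).
\bibitem{Al2007} B. Altschul, Phys. Rev. Lett. {\bf 98}, 261801 (2007), arXiv:hep-ph/0703126.
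\bibitem{CoGl1999} S. Coleman and S. L. Glashow, Phys. Rev. D {\bf 59}, 116008 (1999).
\bibitem{Ka2024} S. G. Karshenboim, arXiv:2406.19129.
\bibitem{BaEtAl2014} M. Baquero-Ruiz {\em et al.}, New J. Phys. {\bf 16}, 083013 (2014), arXiv:1405.1954.
\bibitem{HuDe1992} R. J. Hughes and B. I. Deutch, Phys. Rev. Lett. {\bf 69}, 578 (1992).
\bibitem{HoEtAl2011} M. Hori {\em et al.}, Nature {\bf 475}, 484 (2011).
\bibitem{OkZe1978} L. B. Okun and Ya. B. Zeldovich, Phys. Lett. B {\bf 78}, 597 (1978).
\bibitem{DoNo2014} A. D. Dolgov and V. A. Novikov, Phys. Lett. B {\bf 732}, 244 (2014), arXiv:1401.5217.
\bibitem{BiEtAl2019} J. Biteau {\em et al.} (Pierre Auger and Telescope Array), EPJ Web Conf. {\bf 210}, 01005 (2019), arXiv:1905.04188.
\bibitem{Auger2025} A. Abdul Halim {\em et al.} (Pierre Auger), Phys. Rev. Lett. {\bf 134}, 021001 (2025).
\bibitem{JaFa2012} R. Jansson and G. R. Farrar, Astrophys. J. {\bf 757}, 14 (2012), arXiv:1204.3662.
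\bibitem{UnFa2024} M. Unger and G. R. Farrar, Astrophys. J. {\bf 970}, 95 (2024), arXiv:2311.12120.
\bibitem{KoSeTi2025} A. Korochkin, D. Semikoz, and P. Tinyakov, arXiv:2407.02148.
\bibitem{CMD2019} R. R. Akhmetshin {\em et al.} (CMD-3), Phys. Lett. B {\bf 794}, 64 (2019), arXiv:1808.00145.
\bibitem{AdDvGr2007} E. Adelberger, G. Dvali, and A. Gruzinov, Phys. Rev. Lett. {\bf 98}, 010402 (2007).
\bibitem{PePuVa2007} C. F. Perdrisat, V. Punjabi, and M. Vanderhaeghen, Prog. Part. Nucl. Phys. {\bf 59}, 694 (2007).
\bibitem{CMD2016} R. R. Akhmetshin {\em et al.} (CMD-3), Phys. Lett. B {\bf 759}, 634 (2016), arXiv:1507.08013.
\bibitem{SND2022} M. N. Achasov {\em et al.} (SND), Eur. Phys. J. C {\bf 82}, 761 (2022), arXiv:2206.13047.
\bibitem{BeDaSi2008} O. Benhar, D. Day, and I. Sick, Rev. Mod. Phys. {\bf 80}, 189 (2008).
\end{thebibliography}

\end{document}
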